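# A Short Derivation of the Average Interleaved Training Length for Hybrid Massive Antenna Downlink

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give a short, self-contained proof of the theorem of Zhang, Jing, Huang, and Yang on the exact average training length of interleaved beam training in single-user hybrid massive antenna systems. The original proof has four cases, the last of which imports a joint density of order statistics and evaluates a triple integral in two pieces. We obtain all four cases from the volume of one simplex. The theorem is recovered in its original form for all numbers of antennas, channel paths, and radio-frequency chains. The same argument gives the outage probability, a compact formula for the average training length, and its large-array behavior.

## I. Introduction

A hybrid massive antenna base station (BS) drives many antennas with a few radio-frequency (RF) chains. To choose its analog beams, it has to learn which beams carry the channel paths, and probing the whole codebook takes as many pilots as there are antennas. Interleaved training reduces this cost: the user replies after every pilot, and the training ends once the target rate can be supported.

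The idea was introduced in [2], [3] for full-digital systems. Zhang, Jing, Huang, and Yang [1] developed it for hybrid systems with limited scattering, and correlated channels were later studied in [4]. The main theorem of [1], its Theorem 1, gives the distribution and the mean of the training length for a single user (SU). Its difficulty is that only the strongest trained beams can be used, so the stopping rule depends on a sum of order statistics.

Such sums also arise in generalized selection combining, with or without an output threshold [5]–[7]. They have been analyzed through the independent spacings of exponential samples [8], [9] and through moment generating functions [10]. The proof in [1], which is the only proof of the theorem that we know of, takes a joint density from this literature and integrates it over the stopping region.

Our proof differs in three respects. First, no distribution of a sum of order statistics is quoted or derived. Second, one calculation replaces the four cases. Third, the integrand in this calculation is constant and the region is a simplex, so nothing has to be split. The contributions are as follows.

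- We prove [1, Theorem 1] at full strength, including its incomplete gamma expressions. The whole proof is in Appendices A and B.
- We reduce the average training length to a sum with one non-negative term per path and one for outage. This gives the finite-path asymptotics of [1] with an explicit error bound. When the path number is proportional to the antenna number, it gives in closed form the limit that [1] derived in special cases and otherwise observed numerically.
- We derive the outage probability [1, Theorem 2] from the same volume formula.

The decomposition according to path positions and the description of the stopping event come from [1]. Fixing one order statistic so that the larger ones can be left unordered is a classical device [11], also used in [7], [10]. The cancellation of an exponential density against an exponential tail is the familiar calculation that produces the Poisson law from exponential waiting times; see [12, Ch. I] for background. Our contribution is to apply these devices directly to the stopping event.

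*Notation:* ${\rm E}[\cdot]$, $\Pr[\cdot]$, and $\mathbf 1\{\cdot\}$ denote expectation, probability, and the indicator. For an integer $k\ge0$, let $x_+^k=x^k\mathbf 1\{x\ge0\}$, with $0^0=1$. Empty sums are zero. The incomplete gamma functions are $\Upsilon(v,x)=\int_0^x s^{v-1}e^{-s}ds$ and $\Gamma(v,x)=\int_x^\infty s^{v-1}e^{-s}ds$. The maximum of $n$ independent unit-mean exponential variables is $M_n$, with $M_0=0$. Thus $\Pr[M_n\le y]=(1-e^{-y})^n$ for $y\ge0$.

## II. System Model and Problem Statement

### A. System Model

We use the SU model of [1]. The BS has $N_t$ antennas, $N_{RF}$ RF chains, and a codebook of $N_t$ discrete Fourier transform beams. The channel has $L$ paths, where $1\le N_{RF}\le L\le N_t$.

The path indices $I_1<\cdots<I_L$ form a uniformly random $L$-subset of $\{1,\dots,N_t\}$. Given these indices, the coefficients $\bar h_{I_1},\dots,\bar h_{I_L}$ are independent circularly symmetric complex Gaussian variables with mean zero and variance $1/L$. All other $\bar h_i$ are zero.

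With matched baseband precoding, a set $\mathcal S$ of at most $N_{RF}$ beams avoids outage exactly when $\sum_{i\in\mathcal S}|\bar h_i|^2>\alpha/N_t$. Here $\alpha>0$ is the target normalized received signal-to-noise ratio. Throughout, we write

$$
r\triangleq N_{RF},\qquad a\triangleq \frac{L\alpha}{N_t},\qquad X_j\triangleq L|\bar h_{I_j}|^2 .
$$

The gains $X_j$ are independent unit-mean exponential variables, independent of the path indices. For convenience, we extend them to an infinite sequence with the same properties.

### B. Interleaved Training and Existing Analysis

In the interleaved training scheme of [1], called IT-SU, the beams are trained in the order $1,2,\dots$. The training ends when some set of at most $r$ trained beams avoids outage, or when the codebook is exhausted.

Let $S_j$ be the sum of the $\min(j,r)$ largest of $X_1,\dots,X_j$, and let $K\triangleq\min\{j:S_j>a\}$, which is almost surely finite. If $K\le L$, the training length is $I_K$. If $K>L$, it is $N_t$ and an outage occurs. The average training length is denoted by $T_{\text{IT-SU}}$. The gains affect it only through the *crossing probabilities*

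$$
q_j\triangleq\Pr[K=j+1]=\Pr[S_j\le a<S_{j+1}],\qquad j\ge0. \tag{1}
$$

In [1, Appendix A], these are computed separately for $j=0$, for $0<j<r$, for $j\ge r=1$, and for $j\ge r>1$. The last case uses the joint density [5, Eq. (3.31)] of the sum $W$ of the $r-1$ largest gains and the next largest gain $Y$. For fixed $W$, the upper limit for $Y$ is $\min\{W/(r-1),a-W\}$, which divides the integral into two pieces.

### C. Motivations of This Work

Another route is to write $q_j$ as the difference of the distribution functions of $S_j$ and $S_{j+1}$, as is done for unordered sums in [4]. However, these functions must first be derived, and their difference must then be reconciled with the expressions in [1].

The crossing probability is in fact easier to find than either distribution function. The gains that make up $W$ have joint density $e^{-W}$, while the new gain crosses the threshold with probability $e^{-(a-W)}$. The product is the constant $e^{-a}$. Hence, if $Y$ is fixed first, only a volume remains to be found.

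## III. Performance Analysis of Interleaved Training

### A. Crossing Probability Analysis

The following lemma covers all four cases.

**Lemma 1.** For $r\ge1$, $j\ge0$, and $k=\min(j,r-1)$,

$$
q_j=\binom jk\frac{e^{-a}}{k!}\,{\rm E}\big[(a-rM_{j-k})_+^k\big]. \tag{2}
$$

*Proof:* See Appendix A. ∎

### B. Average Training Length Analysis

To state the theorem of [1], define

$$
\xi(i,j)\triangleq\binom{i-1}{j}\binom{N_t-i}{L-j-1}\Big/\binom{N_t}{L},
$$

$$
b_i^{(1)}\triangleq\max\{0,L-1-N_t+i\},\qquad b_i^{(2)}\triangleq\min\{i-1,L-1\}.
$$

For $j\ge r\ge2$ and $0\le l\le j-r$, let $\tau_l\triangleq(l+1)a/r$ and

$$
\beta_{j,l}\triangleq\frac{(-1)^l\,j!\,L^r}{(j-r-l)!\,(r-1)!\,(r-2)!\,l!},\qquad
H_l(u,v)\triangleq\frac{\big[t^u\Upsilon(v,t)+\Gamma(u+v,t)\big]_{t=0}^{t=\tau_l}}{u}.
$$

Further, let

$$
P_j^{(\nu)}\triangleq\frac{e^{-a}}{L^r}\sum_{l=0}^{j-r}\frac{\beta_{j,l}}{(l+1)^r}\,C_l^{(\nu)},\qquad \nu=1,2, \tag{3}
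$$

where

$$
C_l^{(1)}\triangleq\frac{(1-r)^r}{r-1}\sum_{m=0}^{r-2}\binom{r-2}{m}(-1)^mH_l(m+1,r-1-m), \tag{4}
$$

$$
C_l^{(2)}\triangleq\frac{(1-r)^r}{(r-1)^2}\sum_{m=0}^{r-2}\binom{r-2}{m}\sum_{n=0}^m\binom mn\frac{(-r\tau_l)^n}{(r-1)^m}H_l(m-n+1,r-1-m). \tag{5}
$$

These are the quantities $P_j^{(1)}$ and $P_j^{(2)}$ of [1] with their common factors collected. In [1], $P_j^{(2)}$ is printed with an extra minus sign and with the two evaluation limits exchanged, and these changes cancel.

**Theorem 1** ([1, Theorem 1])**.** For all $1\le r\le L\le N_t$ and $\alpha>0$, the IT-SU scheme has average training length

$$
T_{\text{IT-SU}}=N_t-\sum_{i=1}^{N_t-1}(N_t-i)P_i, \tag{6}
$$

where $P_i$, the probability that the training length is $i$, is given by $P_1=\frac{L}{N_t}e^{-a}$ and, for $2\le i\le N_t-1$, by

$$
P_i=\begin{cases}
\displaystyle\sum_{j=b_i^{(1)}}^{b_i^{(2)}}\xi(i,j)\,e^{-a}(1-e^{-a})^j, & r=1,\\[4mm]
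\displaystyle\sum_{j=b_i^{(1)}}^{\min(r-1,\,b_i^{(2)})}\xi(i,j)\frac{a^je^{-a}}{j!}+\sum_{j=\max(r,\,b_i^{(1)})}^{b_i^{(2)}}\xi(i,j)\big(P_j^{(1)}+P_j^{(2)}\big), & r>1.
\end{cases} \tag{7}
$$

*Proof:* See Appendix B. ∎

In terms of Lemma 1, the theorem says that $P_i=\sum_j\xi(i,j)q_j$. The algebra in the second half of Appendix B serves only to recover the form (3)–(5) printed in [1]. For the mean, the sum over $i$ can also be removed.

**Corollary 1.** With $q_j$ given by (2),

$$
T_{\text{IT-SU}}=\frac{N_t+1}{L+1}\sum_{j=0}^{L-1}(j+1)q_j+N_t\Big(1-\sum_{j=0}^{L-1}q_j\Big). \tag{8}
$$

*Proof:* See Appendix C. ∎

We apply (8) to the two scalings considered in [1].

*1) The Channel with Finite $L$:* The estimate $T_{\text{IT-SU}}=N_t/(L+1)+\mathcal O(1)$ is obtained in [1, Lemma 1 and Corollary 1] by iterated differences and Faulhaber's formula. It follows from the next bound, which holds for all parameter values.

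**Corollary 2.** For every $1\le r\le L$,

$$
0\le T_{\text{IT-SU}}-\frac{N_t+1}{L+1}\le L\alpha .
$$

*Proof:* See Appendix C. ∎

*2) The Channel with Linearly Increasing $L$:* Let $L=cN_t$ for a constant $c\in(0,1]$, so that $a=c\alpha$. For $c<1$, it was observed numerically in [1] that the average training length approaches a constant upper bound. This constant is as follows.

**Corollary 3.** For fixed $r$, $c$, and $\alpha$, we have $T_{\text{IT-SU}}\le\kappa_r/c$, and $T_{\text{IT-SU}}\to\kappa_r/c$ as $N_t\to\infty$. Here $\kappa_1=e^a$ and, for $r\ge2$,

$$
\kappa_r=e^{-a}\sum_{j=0}^{r-2}\frac{(j+1)a^j}{j!}+\frac{r^re^{a/r}}{(r+1)^{r-1}(r-2)!}\,\Upsilon\Big(r-1,\frac{(r+1)a}{r}\Big). \tag{9}
$$

*Proof:* See Appendix C. ∎

### C. Outage Performance Analysis

The outage probability is $\Pr[S_L\le a]$, which is also that of generalized selection combining [6]. In [1], it is obtained from a second quoted density [5, Eq. (3.19)]. The volume argument replaces this quotation as well.

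**Theorem 2** ([1, Theorem 2])**.** For $1\le r\le L$, the outage probability of the IT-SU scheme is

$$
\binom Lr\Bigg[\frac{\Upsilon(r,a)}{(r-1)!}+\sum_{l=1}^{L-r}(-1)^{r+l-1}\binom{L-r}{l}\Big(\frac rl\Big)^{r-1}\bigg(\frac{1-e^{-(1+l/r)a}}{1+l/r}-B(l)\bigg)\Bigg], \tag{10}
$$

where $B(l)\triangleq\sum_{m=0}^{r-2}\frac{(-l/r)^m}{m!}\Upsilon(m+1,a)$.

*Proof:* See Appendix D. ∎

## IV. Numerical Results and Discussions

This section gives two checks, neither of which is used in the proofs. The table evaluates (2) and (8) for $N_t=110$, $L=3$, and $\alpha=8$. The results agree with the two values reported in [1, Section V].

| $N_{RF}$ | $q_0$ | $q_1$ | $q_2$ | $T_{\text{IT-SU}}$ from (8) | Reported in [1] |
|---|---|---|---|---|---|
| 1 | 0.8040 | 0.1576 | 0.0309 | 34.46 | 34.5 |
| 2 | 0.8040 | 0.1754 | 0.0185 | 33.82 | not reported |
| 3 | 0.8040 | 0.1754 | 0.0191 | 33.80 | 33.8 |

The smallest case that involves (3)–(5) is $j=r=2$. There, $P_2^{(1)}=P_2^{(2)}=e^{-a}(a-2+2e^{-a/2})$. Their sum equals $2e^{-a}\int_0^{a/2}(a-2y)e^{-y}dy$, which is the value of $q_2$ in (2).

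## V. Conclusions

For interleaved training in hybrid SU systems, the probability of stopping at a given path was shown to be a constant times the average volume of a simplex. This gave the training length theorem of [1] without the joint statistics of ordered sums. The outage probability and the large-array behavior followed from the same calculation. The argument needs independent exponential path gains with a common mean, and channels with unequal path powers are a possible direction for further work.

## Appendix A: The Proof of Lemma 1

Let $W$ be the sum of the $k$ largest of $X_1,\dots,X_j$. Let $Y$ be the largest of the other $j-k$ gains, with $Y=0$ if there are none. Then $S_j=W+Y$ and $S_{j+1}=W+\max(Y,X_{j+1})$, so the event in (1) is $\{W+Y\le a<W+X_{j+1}\}$. Averaging over $X_{j+1}$ gives

$$
q_j=e^{-a}\,{\rm E}\big[e^{W}\mathbf 1\{W+Y\le a\}\big].
$$

Ties have probability zero, and the $\binom jk$ choices of indices for the $k$ largest gains contribute equally. Take these indices to be $1,\dots,k$, and condition on the maximum $y$ of $X_{k+1},\dots,X_j$. This maximum is distributed as $M_{j-k}$ and is independent of $X_1,\dots,X_k$.

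The factor $e^W$ cancels the joint density $e^{-(x_1+\cdots+x_k)}$. What remains is the volume of the simplex

$$
\{x\in\mathbb R^k:\ x_1,\dots,x_k>y,\quad x_1+\cdots+x_k\le a-y\}.
$$

Shifting each coordinate by $y$ shows that this volume is $(a-(k+1)y)_+^k/k!$. For $k=0$, this reads $\mathbf 1\{y\le a\}$, as required. Finally, $(k+1)y=ry$, because either $k=r-1$, or $k=j$ and $y=0$. Averaging over $y$ gives (2). ∎

## Appendix B: The Proof of Theorem 1

The training length is at most $N_t$, which gives (6). It equals $i<N_t$ exactly when $K=j+1$ and $I_{j+1}=i$ for some $j<L$.

The event $I_{j+1}=i$ places $j$ paths before Beam $i$ and $L-j-1$ paths after it. Its probability is therefore $\xi(i,j)$ for $b_i^{(1)}\le j\le b_i^{(2)}$, and zero otherwise. Since the gains are independent of the path indices,

$$
P_i=\sum_{j=b_i^{(1)}}^{b_i^{(2)}}\xi(i,j)\,q_j .
$$

Formula (2) reads $q_j=a^je^{-a}/j!$ for $j<r$, and $q_j=e^{-a}(1-e^{-a})^j$ for $r=1$. In particular, $P_1=\xi(1,0)q_0=\frac L{N_t}e^{-a}$. It remains to identify $q_j$ with $P_j^{(1)}+P_j^{(2)}$ for $j\ge r\ge2$.

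Insert the density $(j-r+1)(1-e^{-y})^{j-r}e^{-y}$ of $M_{j-r+1}$ into (2), and expand $(1-e^{-y})^{j-r}$. This gives

$$
q_j=\frac{e^{-a}}{L^r}\sum_{l=0}^{j-r}\beta_{j,l}\int_0^{a/r}\frac{(a-ry)^{r-1}}{r-1}\,e^{-(l+1)y}\,dy. \tag{11}
$$

We compare (11) with (3) term by term. Fix $l$ and write $\tau=\tau_l$. By the definitions of $\Upsilon$ and $\Gamma$,

$$
H_l(u,v)=\int_0^\tau\frac{\tau^u-s^u}{u}\,s^{v-1}e^{-s}ds=\int_0^\tau e^{-s}\int_s^\tau t^{u-1}s^{v-1}\,dt\,ds .
$$

The sums in (4) and (5) are thus binomial expansions under the integral sign. That is, $C_l^{(\nu)}=\int_0^\tau e^{-s}\int_s^\tau g_\nu\,dt\,ds$, where

$$
\begin{aligned}
g_1&=\frac{(1-r)^r}{r-1}(s-t)^{r-2}=(r-1)^{r-1}(t-s)^{r-2},\\
g_2&=(1-r)^{r-2}\Big(s+\frac{t-r\tau}{r-1}\Big)^{r-2}=\big(r\tau-t-(r-1)s\big)^{r-2}.
\end{aligned}
$$

Their integrals over $t\in[s,\tau]$ are $(\tau-s)^{r-1}/(r-1)$ multiplied by $(r-1)^{r-1}$ and by $r^{r-1}-(r-1)^{r-1}$, respectively. Adding them and substituting $s=(l+1)y$, we obtain

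$$
C_l^{(1)}+C_l^{(2)}=\int_0^\tau\frac{(r\tau-rs)^{r-1}}{r-1}e^{-s}ds=(l+1)^r\int_0^{a/r}\frac{(a-ry)^{r-1}}{r-1}e^{-(l+1)y}dy .
$$

By (3) and (11), $P_j^{(1)}+P_j^{(2)}=q_j$. This proves (7). ∎

## Appendix C: The Proofs of Corollaries 1–3

*Corollary 1.* The gaps $I_1,\ I_2-I_1,\ \dots,\ N_t+1-I_L$ are uniformly distributed over the $(L+1)$-tuples of positive integers with sum $N_t+1$. By symmetry, each has mean $\mu\triangleq(N_t+1)/(L+1)$, so ${\rm E}[I_{j+1}]=(j+1)\mu$. Conditioning on $K$ gives (8). ∎

*Corollary 2.* Formula (8) is a weighted average of the numbers $\mu,2\mu,\dots,L\mu,N_t$, all of which lie in $[\mu,N_t]$. The first has weight $q_0=e^{-a}$. Hence

$$
0\le T_{\text{IT-SU}}-\mu\le(1-e^{-a})N_t\le aN_t=L\alpha.\qquad ∎
$$

*Corollary 3.* We have $\mu\le1/c$, and $N_t=L/c<K/c$ whenever $K>L$. Thus (8) gives

$$
\mu\,{\rm E}[K\mathbf 1\{K\le L\}]\le T_{\text{IT-SU}}\le{\rm E}[K]/c .
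$$

The distribution of $K$ depends only on $r$ and $a$, and $\mu\to1/c$. By monotone convergence, it suffices to show that ${\rm E}[K]=\kappa_r$.

For $r=1$, $K$ is geometric with mean $e^a$. For general $r$, define $G_n(x)\triangleq{\rm E}[(x-rM_n)_+^{r-1}]/(r-1)!$ for $x\ge0$. When $r\ge2$,

$$
G_n(x)={\rm E}\int_0^x\frac{(x-w)^{r-2}}{(r-2)!}\mathbf 1\{rM_n\le w\}\,dw=\int_0^x\frac{(x-w)^{r-2}}{(r-2)!}(1-e^{-w/r})^n\,dw. \tag{12}
$$

For $j=n+r-1$ with $n\ge0$, Lemma 1 gives $(j+1)q_j=r\binom{n+r}{r}e^{-a}G_n(a)$. All terms are non-negative, and $\sum_{n\ge0}\binom{n+r}{r}z^n=(1-z)^{-r-1}$ for $0\le z<1$. Therefore,

$$
\sum_{j\ge r-1}(j+1)q_j=re^{-a}\int_0^a\frac{(a-w)^{r-2}}{(r-2)!}\,e^{(r+1)w/r}\,dw .
$$

The substitution $s=(r+1)(a-w)/r$ turns this into the second term of (9). The indices $j\le r-2$, for which $q_j=a^je^{-a}/j!$, give the first term. ∎

## Appendix D: The Proof of Theorem 2

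As in Appendix A, choose the indices of the $r$ largest of the $L$ gains, and condition on the maximum $y$ of the others. The region in which these $r$ gains exceed $y$ and have sum at most $x$ has volume $(x-ry)_+^r/r!$. Their joint density is $e^{-x}$ where their sum is $x$. Differentiating the volume in $x$ and averaging over $y$, we obtain

$$
\Pr[S_L\le a]=\binom Lr\int_0^ae^{-x}G_{L-r}(x)\,dx, \tag{13}
$$

with $G_n$ as defined in Appendix C.

For $r\ge2$, expand $(1-e^{-w/r})^n$ in (12). For $l\ge1$, the integral $\int_0^x\frac{(x-w)^{r-2}}{(r-2)!}e^{-lw/r}dw$ equals $(-r/l)^{r-1}$ times the remainder of the degree-$(r-2)$ Taylor expansion of $e^{-lx/r}$ at zero. Hence

$$
G_n(x)=\frac{x^{r-1}}{(r-1)!}+\sum_{l=1}^n(-1)^{r+l-1}\binom nl\Big(\frac rl\Big)^{r-1}\bigg(e^{-lx/r}-\sum_{m=0}^{r-2}\frac{(-lx/r)^m}{m!}\bigg).
$$

This formula also holds for $r=1$, where it is the binomial expansion of $G_n(x)=(1-e^{-x})^n$. Integrating it term by term in (13) gives (10). ∎
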